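\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\stHom}{\underline{Hom}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rigdim}{rig.dim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mdim}{M\mbox{-}\dim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rem}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

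\title{Rigidity dimensions of representation-finite self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Yin computed the rigidity dimension of the self-injective Nakayama algebra $A_{n,m}$, with $n$ simple modules and Loewy length $m$, under the hypothesis $m\geq n$. We give a closed formula for all $n$ and $m$. More generally, we determine the rigidity dimension of every representation-finite self-injective algebra over an algebraically closed field.
\end{abstract}

\section{Introduction}

The {\em rigidity dimension} of a finite dimensional algebra $\Lambda$ was defined by Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} as
$$\rigdim(\Lambda):=\sup\left\{\domdim\End_{\Lambda}(M)\left|\begin{array}{l}
M\mbox{ is a generator-cogenerator and}\\
\gldim \End_{\Lambda}(M)<\infty \end{array}\right.\right\}.$$
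A large dominant dimension requires $M$ to have few self-extensions, while a finite global dimension requires $M$ to have enough summands. Exact values are therefore hard to obtain, even for representation-finite self-injective algebras.

The closest earlier result is \cite[Theorem 1.2]{HY}, where Hu and Yin treat the self-injective Nakayama algebras $A_{n,m}$ with $n$ simple modules and Loewy length $m\geq n$. The case $m=2$ is in \cite{CFKKY}, and Hochschild extensions of hereditary algebras of type $D$ are treated in \cite{CX}. Further symmetric examples are reported in the introduction of \cite{HY}. The rigidity degrees of all indecomposable modules, and the rigidity dimensions of some families of types $A$ and $E$, are found in \cite{HYdeg}. Higher cluster tilting modules give lower bounds when they exist. Their existence was settled for $A_{n,m}$ by Darp\"o and Iyama \cite{DI}, and in all Dynkin types by Bin, Han and Hu \cite{BHH}, who deduce the rigidity dimensions of certain families of types $A$ and $D$.

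In this paper we settle the problem for all representation-finite self-injective algebras. Our tool is the following criterion. The notation is explained in Sections \ref{sec-pre} and \ref{sec-gl}.

\begin{Theo}\label{theo-crit-intro}
Let $\Lambda$ be a standard representation-finite self-injective algebra, and let $M$ be a non-projective generator with $\Ext^1_\Lambda(M,M)=0$. Let $X_i$, $i\in\Z$, be the lifts of the indecomposable non-projective summands of $M$ to the derived category of Dynkin type, listed from left to right in the Auslander-Reiten quiver. Let $\pi_i$ be the projection onto the right perpendicular category of $X_i$. Then $\gldim\End_\Lambda(M)<\infty$ if and only if $\pi_a\pi_{a+1}\cdots\pi_b=0$ for some $a\leq b$.
\end{Theo}

For Nakayama algebras the answer is as follows.

\begin{Theo}\label{theo-nak}
Let $n\geq 1$, $m\geq 2$ and $q=\lceil n/m\rceil$. Then
$$\rigdim(A_{n,m})=\begin{cases}
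\left\lfloor\dfrac{2q(m-1)}{qm-n}\right\rfloor, & m\nmid n;\\[3mm]
2q+1, & m\mid n.\end{cases}$$
\end{Theo}

For $m>n$ this is $\lfloor 2(m-1)/(m-n)\rfloor$, which agrees with the table in \cite[Theorem 1.2]{HY}.

In general, the stable Auslander-Reiten quiver of a connected non-semisimple representation-finite self-injective algebra is $\Z\Delta/\langle\tau^{-n}\phi\rangle$. Here $\Delta$ is a Dynkin diagram with $r$ vertices and Coxeter number $h$, $n\geq1$, and $\phi$ is an automorphism of order $t$ with a fixed vertex. The algebra is said to be of {\em type} $(\Delta,n/(h-1),t)$. We write $\rem{x}_c$ for the integer in $\{1,\dots,c\}$ congruent to $x$ modulo $c$.

\begin{Theo}\label{theo-main}
Let $\Lambda$ be a representation-finite self-injective algebra of type $(\Delta,n/(h-1),t)$ over an algebraically closed field. Then
$$\rigdim(\Lambda)=2+\left\lfloor\frac{2n\sigma-2}{h}\right\rfloor,$$
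where $\sigma$ is given by Table \ref{table-main}. In the table, $j=(t-1)h/2-n$ in types $A$ and $E$, and $u=\rem{nr+(t-1)(r-1)}_h$ in type $D$.
\end{Theo}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
\hline
$\Delta$ & \multicolumn{2}{c}{$\sigma$}\\
\hline
$A_r$ & $\max\{1,\ r/\rem{j}_{r+1}\}$ &\\
\hline
$D_r$, $t\leq2$ & $r/u$, & $u\mid r-1$\\
 & $\lceil (r-1)/u\rceil$, & otherwise\\
\hline
$D_4$, $t=3$ & $1$, & $n\equiv2\pmod 3$\\
 & $2$, & otherwise\\
\hline
$E_6$ & $\max\{1,\ 2/\rem{j}_3,\ 3/\rem{j}_4\}$ &\\
\hline
$E_7$ & $2$, & $j\equiv 7\pmod 9$\\
 & $\max\{1,\ 7/\rem{2j}_9\}$, & otherwise\\
\hline
$E_8$ & $\max\{1,\ 2/\rem{j}_3,\ 4/\rem{j}_5\}$ &\\
\hline
\end{tabular}
\caption{}
\label{table-main}
\end{table}

The proof uses Theorem \ref{theo-crit-intro} in both directions. For the lower bounds, we construct modules for which a product of projections vanishes. For the upper bounds, we use that such a product is nilpotent on the Grothendieck group. Its trace is then zero, and this forces a closed chain of summands of $M$, in which we find a self-extension.

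Section \ref{sec-pre} collects the background. Section \ref{sec-gl} contains the proof of Theorem \ref{theo-crit-intro} and its consequences. Type $A$, including Theorem \ref{theo-nak}, is treated in Section \ref{sec-A}, and types $D$ and $E$ in Section \ref{sec-DE}. The upper bound in type $E$ (Proposition \ref{prop-E-upper}) needs a case analysis, which is postponed to the Appendix.

\section{Preliminaries}\label{sec-pre}

From now on $\Lambda$ is as in Theorem \ref{theo-main}. The {\em rigidity degree} $\rd(M)$ of a module $M$ is the supremum of all $d\geq0$ such that $\Ext^i_\Lambda(M,M)=0$ for $1\leq i\leq d$. For a generator $M$, let $\Mdim Y$ be the projective dimension of the $\End_\Lambda(M)$-module $\Hom_\Lambda(M,Y)$, with $\Mdim 0=0$.

\begin{Theo}[\cite{Mu,Au}]\label{theo-mueller}
Let $M$ be a generator-cogenerator. Then $\domdim\End_\Lambda(M)=\rd(M)+2$. Moreover, $\gldim\End_\Lambda(M)<\infty$ if and only if $\Mdim Y$ is bounded as $Y$ runs through the indecomposable modules.
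\end{Theo}

Let $\D$ be the bounded derived category of a quiver of type $\Delta$. Its Auslander-Reiten quiver is $\Z\Delta$ \cite{Ha}. We use the following facts from the classification of representation-finite self-injective algebras \cite{Ri,BLR,As}; see also \cite{Sk}. If $t=2$, then $\Delta$ is $A_r$ with $r$ odd, $D_r$ or $E_6$. If $t=3$, then $\Delta=D_4$. If $t=3$ or $\Delta$ is of type $E$, then $h-1$ divides $n$. Non-standard algebras occur only for $\Delta=D_{3w}$, $n=2w-1$ and $t=1$. They are treated at the end of Section \ref{sec-DE}, and {\em until then $\Lambda$ is standard}.

A standard $\Lambda$ is Morita equivalent to an orbit algebra of the repetitive algebra of a tilted algebra of type $\Delta$. Happel's equivalence \cite{Ha} and the push-down functor \cite{Ga} then give a dense triangle functor $X\mapsto\overline X$ from $\D$ to the stable category of $\Lambda$, with
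\begin{equation}\label{eq-cover}
\stHom_\Lambda(\overline X,\overline Y)\cong\bigoplus_{i\in\Z}\Hom_\D(F^iX,Y).
\end{equation}
Here $F$ is an autoequivalence of $\D$ acting on $\Z\Delta$ as $\tau^{-n}\phi$.

Fix a {\em height} function $\ell$ on the indecomposable objects of $\D$. It takes integer values, increases by $1$ along each arrow of $\Z\Delta$, and satisfies
$$\ell(\tau X)=\ell(X)-2,\qquad \ell(X[1])=\ell(X)+h,\qquad \ell(FX)=\ell(X)+2n.$$
Non-zero morphisms give paths in $\Z\Delta$, and $\tau[1]$ is a Serre functor. Hence, for indecomposable $X$ and $Y$,
\begin{equation}\label{eq-height}
\Hom(X,Y)\neq0\quad\Longrightarrow\quad X\cong Y\ \mbox{ or }\ 0<\ell(Y)-\ell(X)\leq h-2 .
\end{equation}
So $\Hom(X,Y[k])\neq0$ for at most one $k$. In particular all these spaces vanish if and only if $\chi(X,Y)=0$, where $\chi$ is the Euler form on $K_0=K_0(\D)$. We write $X\sim Y$ if $Y$ is a shift of $X$. The classes of indecomposable objects are the roots, and $X\sim Y$ if and only if $[X]=\pm[Y]$.

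A sequence $X_a,\dots,X_b$ of indecomposable objects is {\em exceptional} if $\chi(X_{i'},X_i)=0$ for all $i<i'$. It has at most $r$ terms, and it generates $\D$ as a thick subcategory if it has $r$ terms \cite{CB}. Every thick subcategory $\A$ is generated by an exceptional sequence, and its intersection with the module category of any orientation of $\Delta$ is an exact abelian subcategory with a projective generator \cite{Br,IT}. Since $\A={}^\perp(\A^\perp)$ and $\chi$ detects orthogonality, an indecomposable object belongs to $\A$ as soon as its class belongs to $K_0(\A)$.

For indecomposable $X$, let $\pi_X:\D\to\D$ be the projection onto $X^\perp=\{Y\mid\Hom(X,Y[k])=0\mbox{ for all }k\}$. This is the mutation functor of \cite{Bo}. It is a triangle functor, and there are triangles
$$\bigoplus_k\Hom(X[k],Y)\otimes X[k]\longrightarrow Y\longrightarrow\pi_XY\longrightarrow .$$
If $X_a,\dots,X_b$ is exceptional, then $\pi_{X_a}\cdots\pi_{X_b}$ is the projection onto $X_a^\perp\cap\dots\cap X_b^\perp$. So it depends only on the thick subcategory generated by the sequence, and it is zero if the sequence has $r$ terms.

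\section{Global dimensions of endomorphism algebras of rigid generators}\label{sec-gl}

A {\em periodic set} is a non-empty $F$-stable set $\N$ of isomorphism classes of indecomposable objects of $\D$. We enumerate it as $(X_i)_{i\in\Z}$ in such a way that
$$\ell(X_i)\leq\ell(X_{i+1}),\qquad X_{i+p}=FX_i,$$
and we put $\pi_i=\pi_{X_i}$ and $M=\Lambda\oplus\overline{X_1}\oplus\dots\oplus\overline{X_p}$. Any such enumeration may be used. Up to multiplicities, every non-projective generator arises in this way. We call $\N$ {\em rigid} if $\Ext^1_\Lambda(M,M)=0$.

\begin{Def}
Put $\delta(X,Y)=(\ell(Y)-\ell(X))/2n$. The {\bf gap} of $\N$ is
$$\gamma=\min\{\delta(X,Y)\mid X,Y\in\N,\ \ell(X)<\ell(Y),\ \chi(Y,X)\neq0\}.$$
We call $\N$ {\bf good} if it is rigid and $\gldim\End_\Lambda(M)<\infty$.
\end{Def}

The gap is finite because a power of $F$ is a shift on objects. Distinct objects of equal height are orthogonal by \eqref{eq-height}. Thus $X_a,\dots,X_b$ is exceptional whenever $\delta(X_a,X_b)<\gamma$.

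\begin{Lem}\label{lem-gap}
We have $\rd(M)=\lfloor(2n\gamma-2)/h\rfloor$ and $p\gamma\leq r$.
\end{Lem}
\begin{proof}
By \eqref{eq-height}, $\Hom(Y,X[k])\neq0$ implies $(k-1)h+2\leq\ell(Y)-\ell(X)\leq kh$. So $k>0$ if and only if $\ell(Y)>\ell(X)$, and $k-1=\lfloor(\ell(Y)-\ell(X)-2)/h\rfloor$. The first assertion now follows from \eqref{eq-cover}. A half-open interval of heights of length $2n\gamma$ contains at most $r$ objects of $\N$, since they form an exceptional sequence. On average it contains $p\gamma$ objects.
\end{proof}

The following is Theorem \ref{theo-crit-intro}.

\begin{Theo}\label{theo-crit}
A rigid periodic set is good if and only if $\pi_a\cdots\pi_b=0$ for some $a\leq b$.
\end{Theo}
\begin{proof}
Write $\Mdim Y$ for $\Mdim\overline Y$. Consider a triangle $U\to V\to W\to U[1]$ such that $\Hom(X_i,V)\to\Hom(X_i,W)$ is onto for all $i$. By \eqref{eq-cover}, its image comes from a $\Hom_\Lambda(M,-)$-exact sequence of modules. This has two consequences, of which the second uses rigidity.
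\begin{itemize}
\item[(a)] If $Y\neq0$ and $\Hom(\N,Y)=0$, then $\Mdim Y=\Mdim Y[-1]+1$.
\item[(b)] If $U\to Y\to Y'\to U[1]$ is a triangle with $U\in\add\N$, then
$\Mdim Y\leq\Mdim Y'\leq\max\{\Mdim Y,1\}$.
\end{itemize}

Call an indecomposable object $Y$ {\em $b$-normal} if $\ell(X_b)\leq\ell(Y)<\ell(X_b)+h$. Call it {\em $b$-clean} if moreover $\Hom(X_i,Y)=0$ for all $i>b$. Every indecomposable object has exactly one $b$-normal shift.

Let $Y$ be $b$-normal. By \eqref{eq-height} there is a triangle $X_b^{\oplus e}\to Y\to\pi_bY\to X_b^{\oplus e}[1]$. An indecomposable summand $Z$ of $\pi_bY$ either receives a non-zero map from $Y$ or is isomorphic to $X_b[1]$. So $\ell(Z)\geq\ell(Y)$, and $Z[-k]$ is $(b-1)$-normal for a unique $k\geq0$. We call $Z[-k]$ a {\em successor} of $Y$. Thus $\pi_a\cdots\pi_bY\neq0$ if and only if there is a chain of successors $Y=Y_b,Y_{b-1},\dots,Y_{a-1}$. We claim that
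\begin{equation}\label{eq-clean}
\Hom(X_i,Z[-k'])=0\mbox{ for all }k'\geq0,\quad\mbox{if }i=b,\mbox{ or if }i>b\mbox{ and }\Hom(X_i,Y)=0 .
\end{equation}
For $i=b$ this holds because $Z\in X_b^\perp$. For $i>b$, both $\Hom(X_i,Y[-k'])$ and $\Hom(X_i,X_b[1-k'])$ vanish, by the hypothesis, rigidity and \eqref{eq-height}. The triangle then gives the claim. It follows from \eqref{eq-clean} that successors of clean objects are clean. Together with \eqref{eq-height}, it also shows that in any chain $Y_b,Y_{b-1},\dots$ the term $Y_c$ is $c$-clean once $\ell(X_c)+h\leq\ell(X_b)$.

Suppose that $Y$ is $b$-clean. If $Y\in\N$, then $\ell(Y)=\ell(X_b)$, so $\pi_bY$ is $0$ or $Y$. Together with (b), this shows that $\Mdim\pi_bY=\Mdim Y$ in all cases. For $0\leq k'<k$ we have $\Hom(X_i,Z[-k'])=0$, by \eqref{eq-clean} if $i\geq b$ and by \eqref{eq-height} if $i<b$. So (a) gives
\begin{equation}\label{eq-succ}
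\Mdim Z[-k]+k=\Mdim Z\leq\Mdim\pi_bY=\Mdim Y.
\end{equation}

Assume that $\N$ is good. By \eqref{eq-succ} and $\ell(Z)\geq \ell(Y)$, the number $\ell(Y_c)-h\cdot\Mdim Y_c$ does not decrease along a chain of clean successors. But $\Mdim$ is bounded, and $\ell(Y_c)<\ell(X_c)+h$, which tends to $-\infty$ with $c$. So the chains starting at a $b$-normal object have bounded length. There are finitely many $b$-normal objects, and hence $\pi_a\cdots\pi_b=0$ for $a\ll b$.

Conversely, assume that some product vanishes. By periodicity all sufficiently long products vanish, so chains have bounded length. By induction on this length, the two equalities in \eqref{eq-succ} show that clean objects have finite $M$-dimension. Given any indecomposable $Y$, choose $b$ maximal with $\ell(X_b)\leq\ell(Y)$. By \eqref{eq-height} and (a), its $b$-normal shift $Y[-k]$ is $b$-clean and $\Mdim Y=\Mdim Y[-k]+k<\infty$. As $\Lambda$ is representation-finite, $\N$ is good.
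\end{proof}

We now pass to $K_0$. Let $\Phi$ be the map induced by $F$ on $K_0$, or its negative. For $1\leq i_1<\dots<i_l\leq p$ with $l\geq1$, the {\em weight} of the sequence $X_{i_1},\dots,X_{i_l},FX_{i_1}$ is
$$(-1)^l\chi(X_{i_1},X_{i_2})\cdots\chi(X_{i_{l-1}},X_{i_l})\,\chi(X_{i_l},\Phi X_{i_1}).$$
It does not change if a class $[X_i]$ is replaced by its negative. If the weight is non-zero, we call the sequence a {\em cycle}, and its $l$ consecutive pairs its {\em steps}. The numbers $\delta(X,Y)$ of the steps $(X,Y)$ add up to $1$. So if $\gamma>1$, then every step satisfies $\chi(X,Y)\neq0=\chi(Y,X)$.

\begin{Prop}\label{prop-cycle}
Let $\N$ be good. Then $\Phi\pi_1\cdots\pi_p$ is nilpotent on $K_0$, and the following hold.
\begin{itemize}
\item[$(1)$] Every eigenspace of $\Phi$ has dimension at most $p$.
\item[$(2)$] The weights of the cycles add up to $-\tr\Phi$. In particular, a cycle exists if $\tr\Phi\neq0$.
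\end{itemize}
\end{Prop}
\begin{proof}
Since $\Phi\pi_i\Phi^{-1}=\pi_{i+p}$, we have $(\Phi\pi_1\cdots\pi_p)^k=\Phi^k\pi_{1-(k-1)p}\cdots\pi_p$. This vanishes for large $k$ by Theorem \ref{theo-crit}. On $K_0$ we have $\pi_i(v)=v-\chi(X_i,v)[X_i]$. So the nilpotent map agrees with the invertible map $\Phi$ on a subspace of codimension at most $p$, which gives (1). Expanding the equation $\tr(\Phi\pi_1\cdots\pi_p)=0$ gives (2).
\end{proof}

The next lemma does not require $\Lambda$ to be standard.

\begin{Lem}\label{lem-mod2}
Let $J$ be a non-empty $\phi$-stable set of vertices of $\Delta$ such that every vertex has an even number of neighbours in $J$. If $M$ is a generator with $\gldim\End_\Lambda(M)<\infty$, then $M$ has a summand in a $\tau$-orbit belonging to $J$.
\end{Lem}
\begin{proof}
Count modulo $2$ the indecomposable summands of a module which lie in these orbits. By hypothesis this function is additive on Auslander-Reiten sequences. By Butler's theorem \cite{Bu} these sequences generate all relations of the Grothendieck group, so the function is additive on all exact sequences. It is non-zero, and every module has a finite resolution by modules in $\add M$. So it does not vanish on $\add M$.
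\end{proof}

Our last general tool produces good sets from helices in the sense of \cite{Bo}, with subcategories in place of objects. For $a=b=1$ it produces a complete slice, as in \cite[Corollary 3.6]{HY}.

\begin{Prop}\label{prop-helix}
Let $a,b\geq1$ with $2n\geq a(h-1)$. Let $\A_i$, $i\in\Z$, be thick subcategories of $\D$ such that, for all $i$,
\begin{itemize}
\item[$(1)$] $F\A_i=\A_{i+a}$ and $\tau^{-1}\A_i=\A_{i+b}$;
\item[$(2)$] $\Hom(\A_{i'},\A_i)=0$ for $i<i'<i+b$, and $\A_i,\dots,\A_{i+b-1}$ generate $\D$.
\end{itemize}
If $d\geq2$ and $(d-1)h+2\leq2nb/a$, then there is a good set with $\rd(M)\geq d-1$.
\end{Prop}
\begin{proof}
For a real number $c$, the indecomposable objects with heights in $[c,c+h)$ are those of the module category of a bipartite orientation of $\Delta$. Let $G(\A,c)$ be the basic projective generator of its intersection with a thick subcategory $\A$. For $k>0$ and indecomposable $Y$, we have
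\begin{equation}\label{eq-G}
\Hom(G(\A,c),Y[k])=0\quad\mbox{if }Y\in\A\mbox{ and }\ell(Y)\geq c,\quad\mbox{or if }\ell(Y)\geq c+h-1.
\end{equation}
The first case holds by projectivity, and the second by \eqref{eq-height}.

Put $c_i=2ni/a$ and $G_i=G(\A_i,c_i)$. Then $FG_i=G_{i+a}$ and $c_{i+1}\geq c_i+h-1$. Let $\N$ consist of the indecomposable summands of all $G_i$, and let $0<k<d$. For $i\leq i'$ we have $\Hom(G_i,G_{i'}[k])=0$ by \eqref{eq-G}. For $i<i'<i+b$ we have $\Hom(G_{i'},G_i[k])=0$ by (2). For $i'\geq i+b$, Serre duality shows that $\Hom(G_{i'},G_i[k])$ is dual to
$$\Hom(\tau^{-1}G_i[d-1],\,G_{i'}[d-k]).$$
Here $\tau^{-1}G_i[d-1]=G(\A_{i+b},c)$ with $c=c_i+(d-1)h+2\leq c_{i+b}$. So this space vanishes by \eqref{eq-G}, and $\rd(M)\geq d-1$.

Heights are integers and $c_i+h\leq c_{i+1}+1$. So we may enumerate $\N$ with the summands of $G_i$ before those of $G_{i+1}$. The summands of each $G_i$ form an exceptional sequence, since $2n\gamma>h$, and they generate $\A_i$. By (2), those of $G_1,\dots,G_b$ form an exceptional sequence generating $\D$. Now Theorem \ref{theo-crit} applies.
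\end{proof}

For the rest of the paper, $\sigma\geq1$ is the number in Table \ref{table-main}, and
$$d:=1+\lfloor(2n\sigma-2)/h\rfloor\geq1 .$$
The Auslander algebra shows that $\rigdim(\Lambda)\geq2$, and a projective generator has an endomorphism algebra of infinite global dimension. So by Theorem \ref{theo-mueller} and Lemma \ref{lem-gap}, the equality $\rigdim(\Lambda)=d+1$ follows from two statements:
\begin{itemize}
\item[(U)] Every good set has $\gamma\leq\sigma$.
\item[(L)] If $d\geq2$, then there is a good set with $\rd(M)\geq d-1$.
\end{itemize}
If $\sigma=1$, then (L) is Proposition \ref{prop-helix} with $\A_i=\D$ and $a=b=1$. In proving (L) we may therefore assume $\sigma>1$.

\section{Rigidity dimensions of algebras of type $A$}\label{sec-A}

Let $\Delta=A_{m-1}$, so that $h=m$. The indecomposable objects of $\D$ can be written as $S_{x,y}$ with $x,y\in\Z$ and $0<y-x<m$. For $A_{n,m}$, the module $\overline{S_{x,y}}$ is the uniserial module of length $y-x$ whose top is the simple module indexed by $x$. We have
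$$\tau S_{x,y}=S_{x+1,y+1},\qquad S_{x,y}[-1]=S_{y,x+m},\qquad \ell(S_{x,y})=-x-y,$$
\begin{equation}\label{eq-homA}
\Hom(S_{x,y},S_{x',y'})\neq0\iff x'\leq x<y'\leq y<x'+m.
\end{equation}
Up to shift, $S_{x,y}$ is determined by the {\em chord} $\{x,y\}\subseteq\Z/m$. Its class is the root $\varepsilon_x-\varepsilon_y$, where $(\varepsilon_x)_{x\in\Z/m}$ is an orthonormal basis and the inner product restricts to $\chi(v,w)+\chi(w,v)$. If $t=2$, then $\phi=\tau^{m/2}[1]$. So in all cases $F$ acts on objects as
$$F=\tau^s[Q],\qquad\mbox{where } s=\rem{j}_m,\quad Qm=2(n+s).$$
If $s<m$, then $\sigma=(m-1)/s$, and substituting $2n=Qm-2s$ gives
\begin{equation}\label{eq-dA}
d+1=\lfloor Q(m-1)/s\rfloor .
\end{equation}

\subsection{Construction of good generator-cogenerators}

Put $\alpha_e=\lceil es/Q\rceil$ for $e\in\Z$, and let
$$\N=\{S_{\alpha_e,y}[e]\mid e\in\Z,\ \alpha_e<y\leq\alpha_{e+1}\}.$$
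This is a periodic set, since $\alpha_{e+Q}=\alpha_e+s$. The objects with a given $e$ form the $e$-th {\em block}, which may be empty. For $Q=2$ the module $M$ consists of $\Lambda$ and two sectional paths, like the modules in \cite[Definition 4.1]{HY}.

\begin{Prop}\label{prop-A-lower}
Assume that $s<m$ and $d\geq2$. Then $\N$ is good and $\rd(M)\geq d-1$.
\end{Prop}
\begin{proof}
By \eqref{eq-dA}, for all $e$ and all $i\geq1$,
\begin{equation}\label{eq-alpha}
\alpha_{e+i(d+1)}-\alpha_e\leq i(m-1).
\end{equation}
Let $X=S_{x,y}[e]$ and $X'=S_{x',y'}[e']$ be in $\N$, with $x=\alpha_e$ and $x'=\alpha_{e'}$. Suppose that $\Hom(X,X'[k])\neq0$ with $0<k<d$. By \eqref{eq-homA}, there is an integer $i$ such that either
$$e'-e+k=2i,\quad x'\leq x+im<y',\qquad\mbox{or}\qquad e'-e+k=2i+1,\quad x+im<x'\leq y+im<y'.$$
If $i=0$, the first case forces $e'=e$ and the second forces $e'>e$. Both contradict $k>0$. If $i>0$, then in both cases $\alpha_{e'+1}-\alpha_e\geq y'-x>im$ and $e'+1-e\leq2i+1\leq i(d+1)$. This contradicts \eqref{eq-alpha}. Let $i<0$. In the first case $\alpha_e-\alpha_{e'}\geq|i|m$ and $e-e'=k+2|i|$. In the second case $\alpha_{e+1}-\alpha_{e'}\geq|i|m$ and $e+1-e'=k+2|i|$. Since $k+2|i|\leq|i|(d+1)$, both contradict \eqref{eq-alpha}. Hence $\rd(M)\geq d-1\geq1$.

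Each block has at most $\lceil(m-1)/3\rceil\leq(m+1)/3$ objects. Consider two consecutive non-empty blocks, of sizes $B$ and $B'$. The least height in the second minus the largest height in the first is at least $m+1-2B-B'\geq0$. So we can enumerate $\N$ block by block. The $e$-th block is an exceptional sequence, and it generates the same thick subcategory as the objects $S_{x,x+1}$ with $\alpha_e\leq x<\alpha_{e+1}$. By \eqref{eq-homA}, any $m-1$ consecutive objects $S_{x,x+1}$, in order of increasing $x$, form an exceptional sequence. So the product of the projections over many consecutive blocks equals a long product $\pi_{S_{x,x+1}}\pi_{S_{x+1,x+2}}\cdots$, and this is zero. By Theorem \ref{theo-crit}, $\N$ is good.
\end{proof}

\subsection{The upper bound}

\begin{Prop}\label{prop-A-upper}
Every good set has $\gamma\leq\max\{1,(m-1)/s\}$.
\end{Prop}
\begin{proof}
Assume that $\gamma>1$. Then $s<m$, since otherwise $\chi(FX,X)\neq0$ for all indecomposable $X$. So $\tau^s$ has trace $-1$ on $K_0$, and there is a cycle by Proposition \ref{prop-cycle}. Extend it by the action of $F$ to a subsequence $(Z_i)_{i\in\Z}$ of $\N$ with $Z_{i+l}=FZ_i$. We have $\chi(Z_i,Z_{i+1})\neq0=\chi(Z_{i+1},Z_i)$. So the two roots are not orthogonal, and the chords of $Z_i$ and $Z_{i+1}$ have a common endpoint $v_i$. Choose these points with $v_{i+l}=v_i+s$.

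Delete all $Z_i$ with $v_{i-1}=v_i$. Some terms remain because $s\not\equiv0\pmod m$. They form an $F$-periodic subsequence $(Y_a)_{a\in\Z}$ with
$$Y_a\sim S_{x_{a-1},x_a},\qquad 0<x_a-x_{a-1}<m,$$
for suitable integers $x_a$. Over one period, $x_a$ increases by a positive integer $L\equiv s\pmod m$. In particular $L\geq s$.

For an integer $x$ with $x_{a-1}\leq x<x_a$, put $\vartheta(x)=\ell(Y_a)/2n$. Then $\vartheta(x+L)=\vartheta(x)+1$, so the mean value of $\vartheta(x+m-1)-\vartheta(x)$ is $(m-1)/L$. Hence there are $a\leq b$ with
$$x_b-x_{a-1}\geq m,\qquad \delta(Y_a,Y_b)\leq(m-1)/s .$$
Choose such a pair with $b-a$ minimal. Then $a<b$, and
$$x_a\leq x_{b-1}<x_{a-1}+m\leq x_b<x_a+m .$$
By \eqref{eq-homA} there is a non-zero map from $S_{x_{b-1},x_b}$ to $S_{x_a,x_{a-1}+m}=S_{x_{a-1},x_a}[-1]$. Thus $\chi(Y_b,Y_a)\neq0$, and $\gamma\leq(m-1)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-nak}]
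Propositions \ref{prop-A-lower} and \ref{prop-A-upper} give (L) and (U), so $\rigdim(A_{n,m})=d+1$. Here $t=1$. If $m\nmid n$, then $s=qm-n$ and $Q=2q$, and we use \eqref{eq-dA}. If $m\mid n$, then $\sigma=1$ and $d+1=2+\lfloor2q-2/m\rfloor=2q+1$.
\end{proof}

\section{Rigidity dimensions of algebras of types $D$ and $E$}\label{sec-DE}

The dimensions of Hom-spaces used below are obtained by the usual knitting procedure. Let $X$ lie in the $\tau$-orbit of a vertex $i$, and let $v_k\in\Z^r$ record the dimensions of $\Hom(X,Y)$ for the objects $Y$ of height $\ell(X)+k$. Then $v_{-1}=0$, $v_0$ is the $i$-th unit vector, and $v_{k+1}=Av_k-v_{k-1}$ for $0\leq k<h-2$, where $A$ is the adjacency matrix of $\Delta$.

\subsection{Type $D$ with $t\leq2$}\label{subsec-D}

Put $R=r-1$, so that $h=2R$. Let $\iota$ be the automorphism of $\Z\Delta$ which exchanges the $\tau$-orbits of the two short branches. We call the objects in these two orbits {\em fork objects}. For $D_4$ we choose the two branches so that $\phi=\iota^{t-1}$, as in the other cases.

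Fix a fork object $Z_0$ and put $Z_x=(\tau^{-1}\iota)^xZ_0$. The fork objects receiving a non-zero map from $Z_x$ are $Z_x,\dots,Z_{x+R-1}$, and the Hom-spaces are one-dimensional. Moreover $Z_{x+R}=\iota Z_x[1]$. So every fork object is a shift of some $Z_x$, and
\begin{equation}\label{eq-chiD}
\chi(Z_x,Z_y)=\begin{cases}1,& y-x\equiv0,1,\dots,R-1\pmod{2R};\\0,&\mbox{otherwise.}\end{cases}
\end{equation}
In particular $Z_x,\dots,Z_{x+R}$ is an exceptional sequence with $r$ terms. By \eqref{eq-chiD}, the class $\omega=[Z_x]+[Z_{x+R}]$ is therefore independent of $x$. Finally, $u\equiv n+(n+t-1)R\pmod{2R}$, so
$$FZ_x=\iota^{n+t-1}Z_{x+n}=Z_{x+u}[Q],\qquad\mbox{where } n=u+QR .$$

\begin{Prop}\label{prop-D}
Statements {\rm(U)} and {\rm(L)} hold in type $D$ with $t\leq2$.
\end{Prop}
\begin{proof}
(U). By Lemma \ref{lem-mod2}, a good set contains a fork object $Z$. Put $k=\lfloor R/u\rfloor+1$. Then $R<ku\leq2R$, so $\chi(F^kZ,Z)\neq0$ by \eqref{eq-chiD}. Hence $\gamma\leq k$, which is (U) if $u\nmid R$. Suppose that $u\mid R$. On $K_0/\Z\omega$, the map $F$ permutes the basis $[Z_0],\dots,[Z_{R-1}]$ up to signs, with $u$ cycles of the same length and the same sign. As $F$ has finite order on $K_0$, it has an eigenspace of dimension at least $u$. Proposition \ref{prop-cycle} gives $p\geq u$, and Lemma \ref{lem-gap} gives $\gamma\leq r/u$.

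(L). Since $\sigma>1$, we have $u\leq R$, and hence $Q\geq0$. First let $u\mid R$. Put $X_x=Z_x[\lfloor Qx/u\rfloor]$. These objects form a periodic set with $p=u$. If $x<y$ and $\chi(X_y,X_x)\neq0$, then $y-x\geq r$. So $2n\gamma\geq2r+h\lfloor Qr/u\rfloor$, and
$$\rd(M)\geq1+\lfloor Qr/u\rfloor=d-1 .$$
Since $\pi_0\cdots\pi_R=0$, the set is good.

Now let $R=(k-1)u+v$ with $0<v<u$, so that $\sigma=k$. Put
$$\N=\{F^iZ_a\mid i\in\Z,\ 0\leq a\leq v\}.$$
Up to shift, and in order of height, these are the $Z_x$ with $x$ in $I=\{0,\dots,v\}+u\Z$. Suppose that $F^iZ_{a'}$ is higher than $Z_a$ and $\chi(F^iZ_{a'},Z_a)\neq0$. Then $iu+a'-a\geq R+1$, so $i\geq k$. The difference of the heights is $2(iu+a'-a)+hiQ\geq h+2+hkQ$. Hence $\rd(M)\geq1+kQ$, and this equals $d-1$ because $R<ku\leq 2R$.

For $b\in\Z$, let $\K_b$ be the thick subcategory of objects killed, for some $a$, by the product of the $\pi_{Z_x}$ with $x\in I$ and $a\leq x\leq b$. We must show that $\K_R=\D$. If $c\leq b$ and $Y\in Z_x^\perp$ for all $x\in I$ with $c<x\leq b$, then $Y\in\K_b$ if and only if $Y\in\K_c$. In particular $Z_x\in\K_b$ whenever $x\in I$ and $b-R\leq x\leq b$.

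Let $C_x$ be the cone of a non-zero map $Z_{x-1}\to Z_x$. It is indecomposable, being a mutation of an exceptional pair. We have $C_{x-R}\sim C_x$, and $\chi(Z_y,C_x)\neq0$ only if $y\equiv x\pmod R$. We claim that $C_x\in\K_x$ if $u\nmid x$, and argue by induction on the remainder $x_0$ of $x$ modulo $u$. If $x_0\leq v$, then $Z_{x-1}$ and $Z_x$ lie in $\K_x$, and so does $C_x$. If $x_0>v$, then $x-R$ has remainder $x_0-v>0$. By induction $C_x\in\K_{x-R}$. Since $x\notin I$, it follows that $C_x\in\K_x$.

Thus $\K_R$ contains $Z_x$ for $0\leq x\leq R$ with $u\mid x$, and it contains $C_x$ for all other $x$ in this range. So it contains $Z_0,\dots,Z_R$, and $\K_R=\D$. By Theorem \ref{theo-crit}, $\N$ is good.
\end{proof}

\subsection{Type $E$, and type $D_4$ with $t=3$}\label{subsec-E}

Label $E_r$ so that $1,3,4,\dots,r$ is a path and $2$ is joined to $4$. Put $h'=12,9,15$ for $r=6,7,8$, respectively. Then $\tau^{h'}X\sim X$ and $FX\sim\tau^jX$ for all indecomposable $X$. For $X$ in the $\tau$-orbit of the vertex $i$, let
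$$K_i=\{k\in\Z/h'\mid\chi(\tau^kX,X)\neq0\}.$$
Knitting gives Table \ref{table-K}. For the vertices not listed, $K_i=\Z/h'$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
\hline
$E_6$ & $K_6=K_1=\{0,3,8,11\}$ & $K_3=K_5$: all but $5,6$\\
 & $K_2=\{0,2,3,5,6,8,9,11\}$ & \\
\hline
$E_7$ & $K_7=\{0,4,8\}$ & $K_2$: all but $1,7$\\
 & $K_1=\{0,3,5,8\}$ & $K_6$: all but $2,6$\\
\hline
$E_8$ & $K_8=\{0,5,9,14\}$ & $K_2$: all but $1,13$\\
 & $K_1=\{0,3,5,6,8,9,11,14\}$ & $K_7$: all but $2,3,7,11,12$\\
\hline
\end{tabular}
\caption{}
\label{table-K}
\end{table}

Fix an object $U$ in the $\tau$-orbit of the vertex $r$. We call the shifts of the $\tau^kU$ {\em end objects}. For $E_7$ and $E_8$, the space $\Hom(U,\tau^{-k}U)$ is one-dimensional for the listed elements $k$ of $K_r$.

For $E_6$ and $E_8$, put $e=4$ and $e=5$ respectively, and give $\tau^kU$ the label $(k,k)\in\Z/3\times\Z/e$. For $D_4$ with $t=3$, put $e=3$, let $U$ lie in the orbit of a leaf, and give $\tau^k\phi^lU$ the label $(k+l,k-l)$. In all three cases $r=2(e-1)$. Moreover, objects $X$ and $Y$ with labels $x$ and $y$ satisfy
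\begin{equation}\label{eq-tensor}
\chi(X,Y)\neq0\iff y-x\in\{0,1\}\times\{0,1\}.
\end{equation}
Up to shift, $\tau$ adds $(1,1)$ to the label. The functor $F$ adds $(j,j)$ in type $E$, and $(1-n,-1-n)$ in type $D_4$.

For $E_7$, put $U_x=\tau^{-4x}U$. Then $FU_x\sim U_{x+2j}$, $\tau^{-1}U_x\sim U_{x+7}$, and
\begin{equation}\label{eq-chiE7}
\chi(U_x,U_y)=\begin{cases}1,&y-x\equiv0,1,2\pmod9;\\0,&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{Prop}\label{prop-E-lower}
Statement {\rm(L)} holds in type $E$, and in type $D_4$ with $t=3$.
\end{Prop}
\begin{proof}
Write $n=f(h-1)$. The inequality $2n\geq a(h-1)$ in Proposition \ref{prop-helix} becomes $a\leq2f$. For $E_7$ and $E_8$ we have $j\equiv f\pmod{h'}$.

Consider $D_4$, $E_6$ and $E_8$. Choose one coordinate of the labels. Let $c$ be its modulus, and $c'$ the modulus of the other coordinate. Let $\A_i$ be generated by the objects whose chosen coordinate is $i$. Put $b=c-1$, and let $a\in\{1,\dots,c\}$ be the amount that $F$ adds to this coordinate. Then $F\A_i=\A_{i+a}$ and $\tau^{-1}\A_i=\A_{i+b}$. By \eqref{eq-tensor}, $\Hom(\A_{i'},\A_i)=0$ for $i<i'<i+b$, and each $\A_i$ contains an exceptional sequence of length $c'-1$. As $b(c'-1)=r$, any $b$ consecutive $\A_i$ generate $\D$. Since $\sigma>1$, one of the two choices gives $b/a=\sigma$. Then $a\leq2$, or $\Delta=E_8$ and $a=3=\rem{f}_5$. So $a\leq2f$, and Proposition \ref{prop-helix} applies.

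For $E_7$ with $j\not\equiv7\pmod9$, let $\A_i$ be generated by $U_i$. Proposition \ref{prop-helix} applies with $b=7$ and $a=\rem{2f}_9\leq2f$.

There remains $E_7$ with $j\equiv7\pmod 9$, where $FU_x\sim U_{x+5}$. Put $w_x=[U_x]-[U_{x+1}]+[U_{x+3}]$. By \eqref{eq-chiE7},
$$\chi(w_0,U_k)=1\ \mbox{ for }k\equiv0,4,5,\qquad \chi(U_k,w_0)=1\ \mbox{ for }k\equiv2,3,7,$$
and these numbers vanish for all other $k$ modulo $9$. So $\chi(w_0,w_0)=1$, and $w_0$ is the class of an indecomposable object $W$. Since $2n>h$, we can choose $V\sim U_4$ with $\ell(W)<\ell(V)<\ell(FW)$. Let $\N$ consist of the $F$-orbits of $W$ and $V$. The six numbers
$$\chi(U_4,w_0),\quad\chi(w_5,w_0),\quad\chi(U_9,w_0),\quad\chi(w_5,U_4),\quad\chi(U_9,U_4),\quad\chi(w_{10},U_4)$$
vanish. So any four consecutive objects of $\N$ form an exceptional sequence. Hence $\gamma\geq2$ and $\rd(M)\geq d-1$.

Let $\K$ be the thick subcategory of objects killed by a power of $\Theta=F\pi_W\pi_V$. It contains $W$ and $U_4$. For $x=1,2,3,7,8$ we have $U_x\in W^\perp\cap V^\perp$, so $\Theta U_x\sim U_{x+5}$. Hence $\K$ contains, successively, $U_8$, $U_3$, $U_7$ and $U_2$. By \eqref{eq-chiE7} we have $[U_0]+[U_3]+[U_6]=[U_1]+[U_4]+[U_7]$, that is, $[U_6]=[U_4]+[U_7]-w_0$. So $U_6\in\K$, and therefore $U_1\in\K$. The definition of $w_0$ then gives $U_0\in\K$. Thus $\K$ contains the exceptional sequence $U_6,\dots,U_{12}$, and $\K=\D$. By Theorem \ref{theo-crit}, $\N$ is good.
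\end{proof}

\begin{Lem}\label{lem-D4}
Statement {\rm(U)} holds in type $D_4$ with $t=3$.
\end{Lem}
\begin{proof}
An object $X$ in the central orbit has $\chi(FX,X)\neq0$. So we may assume that all objects of the good set have labels. By \eqref{eq-tensor}, $\chi(FX,X)\neq0$ if $n\equiv2\pmod3$, and $\chi(F^2X,X)\neq0$ if $n\equiv1\pmod3$. If $3\mid n$, then $F$ acts on $K_0$ as $\pm\phi$, which has an eigenspace of dimension $2$. Then $p\geq2$ and $\gamma\leq2$.
\end{proof}

\begin{Prop}\label{prop-E-upper}
Statement {\rm(U)} holds in type $E$.
\end{Prop}

This is proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{theo-main}]
For standard algebras, (U) and (L) are given by Propositions \ref{prop-A-lower}, \ref{prop-A-upper}, \ref{prop-D}, \ref{prop-E-lower}, \ref{prop-E-upper} and Lemma \ref{lem-D4}.

Let $\Lambda$ be non-standard, so that $\Delta=D_{3w}$, $n=2w-1$ and $t=1$. Then $u=n+R>R$ and $\sigma=1$, and the asserted value is $2$. A generator whose endomorphism algebra has finite global dimension has a summand $X$ in a fork orbit, by Lemma \ref{lem-mod2}. Lift $X$ to a vertex $Z_0$ of $\Z\Delta$. Riedtmann's covering functor \cite{Ri} from the mesh category of $\Z\Delta$ to the stable category exists also in this case, so the two sides of \eqref{eq-cover} still have the same dimension. As $n-1$ is even, $\tau FZ_0=Z_{n-1}$, and $0\leq n-1\leq R-1$. Hence $\stHom_\Lambda(X,\tau X)\neq0$, that is, $\Ext^1_\Lambda(X,X)\neq0$. Therefore $\rigdim(\Lambda)=2$.
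\end{proof}

\section{Appendix: a proof of Proposition \ref{prop-E-upper}}

We reduce $j$ modulo $h'$. The values of $\sigma$ are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
\hline
E_6&1&3&\frac32&1&2&3&\frac32&2&1&3&2&1\\
E_7&1&\frac72&\frac74&\frac76&1&7&\frac73&2&1\\
E_8&1&4&2&\frac43&2&1&4&2&\frac43&1&2&4&2&2&1
\end{array}$$
Put $\zeta=\exp(2\pi\sqrt{-1}/h)$. The eigenvalues of $\tau$ on $K_0$ are the $\zeta^k$, where $k$ runs through the exponents of $\Delta$. These are $1,4,5,7,8,11$ for $E_6$; $1,5,7,9,11,13,17$ for $E_7$; and $1,7,11,13,17,19,23,29$ for $E_8$.

Suppose that $\N$ is good and $\gamma>\sigma$. We derive a contradiction in each case. By Lemma \ref{lem-gap} and the definition of $\gamma$,
\begin{equation}\label{eq-basic}
p<r/\sigma,\qquad\mbox{and}\qquad kj\notin K_i\ \mbox{ for }1\leq k\leq\sigma\ \mbox{ if $\N$ meets the orbit of $i$.}
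\end{equation}

\subsection*{Case I: residues excluded directly}

The number $\sigma$ is an integer and $\sigma j$ lies in every $K_i$ in the following cases: $E_6$ with $j\neq2,6,7$; $E_7$ with $j=0,8$; and $E_8$ with $j\neq1,2,3,4,8,13$. This contradicts \eqref{eq-basic}. For $E_7$ with $j=4$, the set $\N$ lies in the orbit of the vertex $1$. This contradicts Lemma \ref{lem-mod2} with $J=\{2,5,7\}$. For $E_7$ with $j=5$ we get $p<1$. For $j=6$, the map $\tau^6$ has an eigenspace of dimension $4$ in type $E_6$, and one of dimension $3$ in type $E_7$. So $p\geq r/\sigma$ by Proposition \ref{prop-cycle}, a contradiction.

\subsection*{Case II: $E_6$ with $j=2,7$; $E_7$ with $j=3,7$; $E_8$ with $j=4,8,13$}

By \eqref{eq-basic} and Table \ref{table-K}, $\N$ consists of end objects. Moreover $\tr\tau^j\neq0$, so there is a cycle.

Consider $E_6$ and $E_8$. By \eqref{eq-tensor}, each step raises each coordinate of the label by $0$ or $1$, and the total increase is $(j,j)$. So at least $\rem{j}_e$ steps raise the second coordinate.
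\begin{itemize}
\item For $E_6$ with $j=7$ this gives $p\geq3$, and for $E_8$ with $j=4$ it gives $p\geq4$. Both contradict \eqref{eq-basic}.
\item For $E_6$ with $j=2$ and $E_8$ with $j=8$, we have $(j,j)=(-1,-2)$. If a step $(X,Y)$ raises the second coordinate, then $\chi(FY,X)\neq0$ by \eqref{eq-tensor}, so $\gamma\leq1+\delta(X,Y)$. There are at least $e-2$ such steps. Hence $\gamma\leq1+1/(e-2)=\sigma$.
\item For $E_8$ with $j=13$, we have $(j,j)=(1,3)$ and $p\leq3$. So some step $(X,Y)$ adds $(1,1)$. Then $\chi(FY,X)\neq0$, and $\gamma\leq2$.
\end{itemize}

Consider $E_7$, and take $\Phi=\tau^{-8j}$, so that $\Phi[U_x]=[U_{x+2j}]$. By \eqref{eq-chiE7}, each step raises the index $x$ by $0$, $1$ or $2$. The total increase is $2j$ modulo $9$, and a cycle with $l$ steps has weight $(-1)^l$.
\begin{itemize}
\item For $j=7$ we have $p\leq3$, and the total increase is $5$. So some step $(X,Y)$ raises $x$ by $2$. Then $\chi(FY,X)\neq0$, and $\gamma\leq2$.
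\item For $j=3$ every cycle has at least three steps, and the weights add up to $-\tr\Phi=2$. If $p\leq4$, then at most one cycle has positive weight, which is impossible. The remaining value $p=5$ is excluded in Case III.
\end{itemize}

\subsection*{Case III: $E_7$ and $E_8$ with $j=1,2,3$}

We deform the projections $\pi_i$ to reflections. Put $H(v,w)=\chi(v,w)+z\chi(w,v)$ and
$$b_i(z)v=v-H(X_i,v)[X_i],\qquad B(z)=\tau^jb_1(z)\cdots b_p(z),\qquad P(T,z)=\det(1-TB(z)).$$
The $b_i(z)$ are operators of Burau type, and $H$ is the analogue of Squier's form \cite{Sq}.

\begin{Lem}\label{lem-P}
The polynomial $P\in\Z[T,z]$ has the following properties.
\begin{itemize}
\item[$(1)$] $P(T,z)=\epsilon\,T^rz^pP(T^{-1},z^{-1})$, where $\epsilon=(-1)^{r+rj+p}$.
\item[$(2)$] Apart from $1$ and $T^rz^p$, every monomial $T^kz^l$ of $P$ satisfies $0<l<p$ and $\gamma l\leq k\leq r-\gamma(p-l)$.
\item[$(3)$] $P(\zeta^j,\zeta)=0$.
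\item[$(4)$] $P(T,1)=\det(1-Tg)$ for an element $g$ of the Weyl group.
\end{itemize}
\end{Lem}
\begin{proof}
(1). We have $H(X_i,X_i)=1+z$ and $b_i(z^{-1})v=v-z^{-1}H(v,X_i)[X_i]$. Expanding gives $H(b_i(z^{-1})v,b_i(z)w)=H(v,w)$. The form $H$ is $\tau$-invariant and non-degenerate over $\mathbb Q(z)$. So $B(z^{-1})$ and $B(z)^{-1}$ have the same characteristic polynomial. Now use $\det b_i(z)=-z$ and $\det\tau=(-1)^r$.

(2). Expand $\tr B(z)^k=\tr(\tau^{jk}b_1(z)\cdots b_{kp}(z))$ as in Proposition \ref{prop-cycle}. Apart from $\tr\tau^{jk}$, each term is, up to sign, a product of factors $H(X_i,X_{i'})$ with $i<i'$, and the corresponding numbers $\delta(X_i,X_{i'})$ add up to $k$. A factor involves $z$ only if $\delta(X_i,X_{i'})\geq\gamma$. So $\tr B(z)^k$ has degree at most $k/\gamma$. It is divisible by $z$, because $B(0)$ is nilpotent. Since $P=\exp(-\sum_{k\geq1}T^k\tr B(z)^k/k)$, every monomial $T^kz^l\neq1$ of $P$ has $l>0$ and $\gamma l\leq k$. The other two inequalities follow from (1).

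(3). Let $v\neq0$ satisfy $\tau v=\zeta^{-1}v$. By Serre duality $H(X_i,v)=\chi(X_i,v-z\tau v)$, which vanishes at $z=\zeta$. Hence $B(\zeta)v=\zeta^{-j}v$.

(4). Each $b_i(1)$ is a reflection, and $\tau$ is a Coxeter element.
\end{proof}

If $p=1$, then $P=1+\epsilon T^rz$, and (3) shows that $h'$ divides $rj+1$. This is false for $j=1,2,3$. By \eqref{eq-basic}, this settles $j=1$.

Table \ref{table-P} lists all remaining cases, except $E_8$ with $j=3$ and $p\leq3$. Its second column gives the terms of $P$ allowed by (2), with unknown integer coefficients and with one term from each pair related by (1). Its last column is equation (3), after division by a non-zero factor. We write $s_k=\sin(k\pi/9)$ and $c_k=2\cos(k\pi/15)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
\hline
$(\Delta,j,p)$ & terms & equation\\
\hline
$(E_7,2,2)$ & $aT^2z,\ bT^3z$ & $s_1+as_3+bs_1=0$\\
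$(E_7,2,3)$ & $aT^2z,\ bT^3z$ & $-s_4+as_1+bs_3=0$\\
$(E_7,3,5)$ & $aT^2z,\ bT^3z^2$ & $-s_4+as_3+bs_2=0$\\
\hline
$(E_8,2,2)$ & $aT^3z,\ bT^4z$ & $-c_6+ac_2+b=0$\\
$(E_8,2,3)$ & $aT^3z$ & $c_2+a=0$\\
$(E_8,3,4)$ & $aT^2z,\ bT^3z,\ a'T^3z^2,\ b'T^4z^2$ & $-c_1+ac_7+bc_4+a'c_3+b'=0$\\
$(E_8,3,5)$ & $aT^2z,\ bT^3z^2$ & $c_7+2a+bc_4=0$\\
\hline
\end{tabular}
\caption{}
\label{table-P}
\end{table}

The numbers $s_1,s_2,s_3$ are linearly independent over $\mathbb Q$, and so are $1,c_1,c_2,c_3$. Moreover
$$s_4=s_1+s_2,\qquad c_4=c_1-c_3+1,\qquad c_6=c_3-1,\qquad c_7=c_2-c_3 .$$
So only two rows have a solution. For $(E_7,2,2)$ it is $a=0$, $b=-1$, and then $P(T,1)=(1-T^3)(1+T^4)$. By (4), the Weyl group of $E_7$ would contain an element of order $24$, and it does not \cite{Ca}. For $(E_8,3,4)$ the solution is $a=0$, $b=a'=1$, $b'=-1$, and then
$$P(T,1)=1+2T^3-T^4+2T^5+T^8 .$$
This gives $\det(1+g)=-3$, which is impossible for an orthogonal map $g$.

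\subsection*{Case IV: $E_8$ with $j=3$ and $p\leq3$}

By \eqref{eq-basic}, $\N$ lies in the orbits of the vertices $8$ and $7$. Up to sign, the classes in these orbits are, respectively,
$$x_k=(-\tau)^k[U]\quad\mbox{and}\quad y_k=x_k-x_{k+1},\qquad k\in\Z/15 .$$
We have $\chi(x_0,x_k)=1$ for $k=0,1$, $\chi(x_0,x_k)=-1$ for $k=6,10$, and $\chi(x_0,x_k)=0$ otherwise. Take $\Phi=(-\tau)^3$. Then the index increases by $3$ along a cycle, and the weights add up to $-\tr\Phi=2$.

Each step $(X,Y)$ has $\chi(X,Y)\neq0=\chi(Y,X)$. By bilinearity, the possible increases of the index in one step are the following, and $\chi(X,Y)=\pm1$ in each case.
$$\begin{array}{c|c|c|c}
x\to x&x\to y&y\to x&y\to y\\
\hline
1,6,10&1,6,10,14&0,2,7,11&2,7,11
\end{array}$$
So no cycle has one step. A cycle with two steps is of one of two kinds. Either it has steps $x\to y$ and $y\to x$ with increases $1$ and $2$, and weight $-1$. Or it has two steps $y\to y$ with increases $7$ and $11$, and weight $1$. There is at most one cycle with three steps. As the weights add up to $2$, we must have $p=3$, and two of the three $F$-orbits form a cycle of the second kind.

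Suppose that the third orbit is of type $x$. Then there must be a cycle with three steps. Its steps $y\to x$ and $x\to y$ together increase the index by $7$ or $11$. No such sum occurs in the table above.

So all three orbits are of type $y$. If $y_k$ lies between $y_0$ and $y_3=\Phi y_0$ in the enumeration, then $k\notin K_7$ and $3-k\notin K_7$, because $\gamma>1$. Hence $k\in\{7,11\}$. Thus the index difference between consecutive objects lies in $\{7,11\}$, and so does the sum of two successive differences. It follows that every difference is $11$. Since $44\equiv14\in K_7$, we get $\chi(X_{i+4},X_i)\neq0$ for all $i$. The mean value of $\delta(X_i,X_{i+4})$ is $4/3$, so $\gamma\leq4/3=\sigma$. This contradiction completes the proof of Proposition \ref{prop-E-upper}.\hfill$\square$

\end{document}
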